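\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\DD}{\mathbb D}
\newcommand{\cExt}{\mathcal Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\title[The corrected Bayer--Macr\`i--Toda inequality]{The corrected Bayer--Macr\`i--Toda inequality on a normal local complete intersection threefold}
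\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the corrected Bayer--Macr\`i--Toda inequality for tilt-semistable complexes on every normal complex projective threefold with local complete intersection singularities.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a normal projective variety of dimension $n$ over $\mathbb C$ whose local rings are complete intersections; below such an $X$ is called an \emph{lci variety}. Let $H$ be an ample Cartier divisor on $X$, and put $h=H^n$. For a smooth threefold, Bayer, Macr\`i and Toda conjectured an upper bound for the third Chern character of a tilt-stable complex. The bound has to be corrected by a $1$-cycle $\Gamma$, and in the corrected form it was recently proved by Li, Liu, Perry and Zhao. Liu and Mao have posed the corresponding conjecture for singular threefolds. We prove the corrected inequality for all lci threefolds. The singularities need not be isolated or rational.

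The statement requires two definitions.

\begin{definition}
Let $\tau_X$ be the Riemann--Roch homomorphism and $T_X$ the virtual tangent bundle. For $E\in D^b(X)$ and $\beta\in\mathbb R$ put
\[
\ch(E)=\td(T_X)^{-1}\cap\tau_X(E),\qquad \ch^\beta(E)=e^{-\beta H}\cap\ch(E).
\]
We write $r$ for the rank, and
\[
c_\beta=\frac{H^{n-1}\ch_1^\beta}{h},\qquad
d_\beta=\frac{H^{n-2}\ch_2^\beta}{h},\qquad
e_\beta=\frac{H^{n-3}\ch_3^\beta}{h},\qquad
\Delta=c_\beta^2-2rd_\beta .
\]
\end{definition}

\begin{remark}
(1) The character $\ch$ is additive. It commutes with lci pull-back and with tensoring by a vector bundle, and it is the usual character on the smooth locus (\cite[Theorem 18.3]{F}, \cite[\S2.1]{FKLR}). The derived dual multiplies $\ch_i$ by $(-1)^i$ (\cite[Example 18.3.19]{F}).

(2) The number $\Delta$ does not depend on $\beta$. The numbers $hc_0$ and $2hd_0$ are integers, the latter by Riemann--Roch. Hence $h^2\Delta$ is an integer.
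\end{remark}

\begin{definition}
The \emph{slopes} of a sheaf are the values of $c_0/r$ on its Harder--Narasimhan factors, where torsion has slope $+\infty$. Let $\Coh^\beta$ be the abelian category of complexes $E$ with cohomology in degrees $-1,0$ such that $\cH^{-1}(E)$ has slopes $\le\beta$ and $\cH^0(E)$ has slopes $>\beta$. On this category $c_\beta\ge0$. For $\alpha>0$ put
\[
z_{\alpha,\beta}=d_\beta-\frac{\alpha^2}2r,\qquad
\nu_{\alpha,\beta}=\frac{z_{\alpha,\beta}}{c_\beta},
\]
with $\nu_{\alpha,\beta}=+\infty$ if $c_\beta=0$. A non-zero $E\in\Coh^\beta$ is \emph{$\nu_{\alpha,\beta}$-semistable} if $\nu_{\alpha,\beta}(E')\le\nu_{\alpha,\beta}(E/E')$ for all subobjects $0\ne E'\subsetneq E$. If moreover $\nu_{\alpha,\beta}(E)=0$, we say that $E$ is \emph{balanced at} $(\alpha,\beta)$.
\end{definition}

We can now state our result.

\begin{theorem}
Let $X$ be an lci threefold and $H$ an ample Cartier divisor on $X$. There is a constant $\gamma\ge0$ such that, for all $\alpha>0$ and $\beta\in\mathbb R$, every $\nu_{\alpha,\beta}$-semistable object $E$ with $\nu_{\alpha,\beta}(E)=0$ satisfies
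\[
\ch_3^\beta(E)\le\frac{\alpha^2}6H^2\ch_1^\beta(E)+\Gamma\cdot\ch_1^\beta(E),
\qquad\text{where }\Gamma=\gamma H^2 .
\]
\end{theorem}

The quadratic form of the inequality follows from it.

\begin{corollary}
With the same $\gamma$, every $\nu_{\alpha,\beta}$-semistable object satisfies
\[
\alpha^2(\Delta+3\gamma r^2)+2d_\beta(2d_\beta-3\gamma r)-6c_\beta(e_\beta-\gamma c_\beta)\ge0 .
\]
\end{corollary}

\begin{remark}
For smooth $X$, the inequality with $\Gamma=0$ is the conjecture of \cite{BMT}, which is false in general. The correction was proposed in \cite[Question 2.4]{BMSZ} and proved there for anticanonically polarized Fano threefolds. Large volume versions are in \cite{CF}, \cite{O} and \cite{R}. The full statement for smooth $X$ is the theorem of \cite{LLPZ}, whose proof also uses the Frobenius morphism, and we claim nothing new in that case. For singular $X$, tilt stability and the conjecture are set up in \cite{LM}, and Bridgeland stability conditions are known to exist by \cite{LLL}.

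Our theorem applies, for example, to all Gorenstein terminal threefolds and to all normal hypersurfaces in smooth projective fourfolds. We do not treat singularities which are not lci. The Appendix shows that the inequality, for all $\alpha>0$ as above, can fail for isolated Gorenstein quotient singularities.
\end{remark}

Section 1 constructs vector bundles which take the place of $F_*\cO_X$ on a singular $X$, and derives the estimates we need for sheaves and complexes. Section 2 contains the proof of the theorem.

\section{Facts about sheaves on an lci variety}

In this section $n=2$ or $3$. Replacing $H$ by a multiple only rescales $\alpha$, $\beta$ and $\gamma$, so we assume that $H$ is the hyperplane class of an embedding $X\subset\PP$. Let $\cN$ be the normal bundle and $\omega$ the dualizing line bundle. Choose
\begin{itemize}
\item an integer $\delta>0$ such that $\cN$ is $\delta$-regular,
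\item $a\ge1$ sections which generate $\cN(\delta)$,
\item an integer $m_0\ge0$ such that $\omega^{-1}(m_0)$ is ample,
\end{itemize}
and put $m=m_0+a\delta+3$. The sections define a subbundle $\phi\colon\cN^*\to\cO_X(\delta)^{a}$. Hence
\[
\Omega=\operatorname{coker}\bigl((d,\phi)\colon\cN^*\to\Omega_\PP|_X\oplus\cO_X(\delta)^a\bigr)
\]
is a vector bundle of rank $n+a$, with class $[T_X^*]+a[\cO(\delta)]$.

We write $x_+=\max(x,0)$ and $x_-=\max(-x,0)$. The letters $U,U',U_1,U_2,\dots$ denote independent random variables, uniform on $[0,1]$, and $\EE$ denotes the expectation.

We use reduction modulo $p$ in the usual way. Each argument involves finitely many subvarieties, complexes and morphisms over $\mathbb C$. We spread them out over a finitely generated subring of $\mathbb C$, and pass to a sequence of geometric closed fibres whose characteristic $p$ tends to infinity. After shrinking the base, this preserves exact triangles, torsion-freeness, semistability on a smooth curve, and any prescribed finite set of dimensions of cohomology groups and ranks of maps between them. We keep the same letters for the reductions. The symbol $o(1)$ refers to $p\to\infty$ with the complex data fixed.

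\subsection{Test bundles}
Let $F$ be the absolute Frobenius. The sheaves $F_*\cO_X(j)$ have asymptotically the simplest possible cohomology (cf.\ \cite{IMW}), but they are not locally free at singular points. For a complete intersection ring it is classical to compare $F$ with the flat Frobenius of a regular ambient ring (cf.\ \cite{D}). To do this globally, we first realize $X$ in a smooth formal neighbourhood with conormal bundle $\cO_X(\delta)^a$.

\begin{lemma}\label{bundle}
In characteristic $p$ there is a vector bundle $V_0$ of rank $p^{n+a}$ on $X$ with the following properties.
\begin{enumerate}
\item $V_0$ has a filtration with quotients $F_*\cO_X(\delta(i_1+\dots+i_a))$, where $0\le i_1,\dots,i_a<p$.
\item $\ch(V_0)=\prod_k\sum_{j=0}^{p-1}e^{jw_k/p}$, where the $w_k$ are the Chern roots of $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cM=\cO_\PP(\delta)^a$, with local generators $u_1,\dots,u_a$ of the summands, and let $\mathcal S_l=\Sym\cM/(u)^{l+1}$. We construct compatible ideals $\mathcal I_l\subset\mathcal S_l$, each locally generated by lifts of a regular sequence $(f_i)$ which defines $X$ in $\PP$. The ideal $\mathcal I_1$ is generated by the $f_i+\phi(f_i)$. Given $\mathcal I_{l-1}$, the local choices of $\mathcal I_l$ form a torsor under $\cN\otimes\Sym^l\cM$. This sheaf is a sum of copies of $\cN(l\delta)$, so its $H^1$ vanishes and $\mathcal I_l$ exists globally.

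Take $l=ap$ and define a thickening $Y$ of $X$ by
\[
\cO_Y=\mathcal S_l/(\mathcal I_l+(u_1^p,\dots,u_a^p)).
\]
Locally, lift the generators of $\mathcal I_l$ to $\Sym\cM$, and let $W$ be their zero scheme. Since $\phi$ is injective at every point, $W$ is smooth of dimension $n+a$ near $X$. In $W$, the variety $X$ is cut out by the regular sequence $(u_i)$, and $Y$ by $(u_i^p)$. So the morphism $Y\to X$ given by $g\mapsto\tilde g^{\,p}$, where $\tilde g$ is any lift of $g$, is locally a base change of the Frobenius of $W$. It is therefore finite and flat of degree $p^{n+a}$. Let $V_0$ be the direct image of $\cO_Y$. The monomials in the $u_i$ give the filtration in (1).

The $\cO_X$-algebra $F^*V_0$ has the augmentation $g\otimes y\mapsto g\cdot y|_X$. If $x_k$ are \'etale coordinates on $W$, this algebra is locally $\cO_X[t_1,\dots,t_{n+a}]/(t_k^p)$ with $t_k=1\otimes x_k-x_k|_X\otimes1$. Thus its associated graded algebra is $\Sym\Omega$ modulo $p$-th powers, because $\Omega_Y|_X=\Omega$. By the splitting principle, $\ch(F^*V_0)=\prod_k\sum_{j<p}e^{jw_k}$; this is the computation of \cite{PR}. Since $\ch_i(F^*V_0)=p^i\ch_i(V_0)$, we get (2).
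\end{proof}

Put $\xi_0=\delta(U_1+\dots+U_a)$. A \emph{test pair} $(V,\xi)$ is one of the two pairs
\[
(V_0,\ \xi_0),\qquad (V_0^*\otimes\omega,\ -\xi_0).
\]
Note that $|\xi|\le m$. The quotients in Lemma \ref{bundle} are maximal Cohen--Macaulay. So, by duality for $F$, the bundle $V_0^*\otimes\omega$ has a filtration with quotients $F_*(\omega(-\delta(i_1+\dots+i_a)))$. For a complex $P$ we put
\[
\hat h^i(P)=\frac{h^i(P\otimes V)}{h\rk V},\qquad
\hat\chi(P)=\frac{\chi(P\otimes V)}{h\rk V}.
\]
These numbers depend on $p$.

\begin{proposition}\label{test}
Let $(V,\xi)$ be a test pair and $P\in D^b(X)$.
\begin{enumerate}
\item $\hat\chi(P)=h^{-1}\,\EE\int e^{\xi H}\cap\ch(P)+o(1)$.
\item For $p\gg0$ there is a subbundle inclusion $V\to\cO(m)^{a_1}$ with the following property. If $\cH^i(P)=0$ for $i<-1$ and $H^{-1}(P(m+1))=0$, then $H^{-1}(P\otimes V)=0$, and $H^0(P\otimes V)\to H^0(P(m))^{a_1}$ is injective.
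\end{enumerate}
\end{proposition}

\begin{proof}
As a polynomial in the Chern classes of $\Omega$, the class $\ch(V_0)/\rk V_0$ tends to
\[
\prod_k\frac{e^{w_k}-1}{w_k}
=\td(T_X)^{-1}\Bigl(\frac{e^{\delta H}-1}{\delta H}\Bigr)^a
=\td(T_X)^{-1}\,\EE e^{\xi_0H}.
\]
Since $\td(T_X^*)=\td(T_X)\ch(\omega)$, the same formula holds for the other test pair with $-\xi_0$. The bundle $\Omega$ comes from characteristic zero, so its Chern numbers against $\tau_X(P)$ are independent of $p$. Hence (1) follows from Riemann--Roch.

The bundle $V^*$ is filtered by sheaves $F_*(\omega^{\epsilon-p}(j))$ with $\epsilon\in\{0,1\}$ and $|j|\le a\delta p$. For $1\le i\le n$, the twist of such a sheaf by $m-i$ has the cohomology of
\[
\omega^\epsilon\otimes(\omega^{-1}(m_0))^p\otimes\cO(k)\qquad\text{for some }k\ge0 .
\]
Apply Serre vanishing, on the model, to the symmetric powers of the ample bundle $\omega^{-1}(m_0)\oplus\cO(1)$. It shows that $V^*$ is $m$-regular for $p\gg0$. So $V^*$ has a presentation $\cO(-m-1)^{a_2}\to\cO(-m)^{a_1}\to V^*\to0$ (\cite[Proposition 1.8.8]{La}). Dualizing it we get
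\[
0\to V\to\cO(m)^{a_1}\to V'\to0
\]
with $V'$ a subbundle of $\cO(m+1)^{a_2}$. The bundle $V$ is also a subbundle of a sum of copies of $\cO(m+1)$. Under the hypothesis of (2) we therefore have $H^{-1}(P\otimes V)=H^{-1}(P\otimes V')=0$, and (2) follows.
\end{proof}

\subsection{Cohomology on a surface section}
Let $N$ be a torsion-free sheaf on $X$. Let $S=X$ if $n=2$, and let $S$ be a general hyperplane section if $n=3$. Let $C$ be a general hyperplane section of $S$. Then $N_S$ is torsion-free, $C$ is a smooth curve in the smooth locus of $X$, and $N_C$ is locally free. On $C$ the slope is $\deg/(h\rk)$. For a torsion-free sheaf with slopes $\mu_1,\dots,\mu_r$, repeated according to rank, we put
\[
q_b=\sum_k(\mu_k-b)^2\qquad(b\in\mathbb R).
\]

\begin{proposition}\label{surface}
Let $b\in\mathbb R$ and $i\in\mathbb Z$. Put $\theta=\xi+b-i-U$ if $n=3$, and omit $U$ if $n=2$. Let $\Theta=\EE\bigl(r(N)\theta_+^2/2+c_b(N)\theta_+\bigr)$. Then
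\begin{align*}
\hat h^0(N_S(-i))&\le\Theta+\tfrac12q_b(N_C)+o(1),\\
(\hat h^1-\hat h^0)(N_S(-i))&\le-\Theta+\tfrac12q_b(N_C)-d_b(N)+o(1).
\end{align*}
\end{proposition}

\begin{proof}
We give the proof for $n=3$; for $n=2$ one drops $U$ and one equation. If $C=\{s_1=s_2=0\}$ and $L$ is a line bundle on $X$, then $(F_*L)|_C=F_*(L/(s_1^p,s_2^p)L)$. This sheaf is filtered by the $F_*(L_C(-i_1-i_2))$ with $0\le i_1,i_2<p$. Hence $V_C$ is filtered by $(\rk V)/p$ bundles $F_*L$, where now $L$ is a line bundle on $C$. The numbers $\deg L/(hp)$ are bounded, and their distribution tends to that of $\xi-U-U'$.

Let $N'$ be a Harder--Narasimhan factor of $N_C$, of slope $\mu$. By \cite[Theorem 3.1]{S}, the values of $\deg/\rk$ on the Harder--Narasimhan factors of $F^*N'$ differ by at most $(\rk N'-1)(2g(C)-2)_+$. So there is $k_0$, independent of $p$, $j$ and $L$, such that
\begin{align*}
h^0(N'(j)\otimes F_*L)&\le\rk N'\cdot\bigl(hp(\mu+j)+\deg L+k_0\bigr)_+,\\
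h^1(N'(j)\otimes F_*L)&\le\rk N'\cdot\bigl(hp(\mu+j)+\deg L-k_0\bigr)_-.
\end{align*}
Let $b+x_1,\dots,b+x_r$ be the slopes of $N_C$. The restriction sequences for $C\subset S$ give
\begin{align*}
\hat h^0(N_S(-i))&\le\sum_{j\le0}\hat h^0(N_C(j-i))\le\sum_k\tfrac12\EE(\theta+x_k)_+^2+o(1),\\
\hat h^2(N_S(-i))&\le\sum_{j\ge1}\hat h^1(N_C(j-i))\le\sum_k\tfrac12\EE(\theta+x_k)_-^2+o(1).
\end{align*}
Here the sums over $j$ have a bounded number of non-zero terms, and we used $\sum_{j\le0}\EE(y+j-U')_+=y_+^2/2$ and $\sum_{j\ge1}\EE(y+j-U')_-=y_-^2/2$. Now
\[
(\theta+x)_\pm^2\le\theta_\pm^2\pm2\theta_\pm x+x^2,\qquad
\sum x_k=c_b(N),\qquad \sum x_k^2=q_b(N_C).
\]
This gives the first inequality. Since $1-e^{-H}=H\,\EE e^{-UH}$, Proposition \ref{test} gives
\[
\hat\chi(N_S(-i))=\EE\bigl(d_b(N)+c_b(N)\theta+r(N)\theta^2/2\bigr)+o(1).
\]
The second inequality follows from $\hat h^1-\hat h^0=\hat h^2-\hat\chi$.
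\end{proof}

As a by-product we obtain Bogomolov's inequality without an error term. For other versions on singular varieties see \cite{L2} and \cite{LM}.

\begin{lemma}\label{bog}
Every torsion-free sheaf $N$ on $X$ satisfies $2d_b(N)\le q_b(N)$.
\end{lemma}

\begin{proof}
The difference of the two sides is independent of $b$, and is the sum of the corresponding differences for the Harder--Narasimhan factors. So we may assume that $N$ is semistable of slope $b$. Flenner's theorem (\cite[Theorem 7.1.1]{HL}) says that a semistable sheaf on a normal complex projective variety remains semistable on a general complete intersection of large degree. After replacing $H$ by a multiple, we thus have $q_b(N_C)=0$. Adding the two inequalities of Proposition \ref{surface}, we get $d_b(N)\le0$.
\end{proof}

\subsection{Restriction to a curve}
In the proof of the theorem $H$ must stay fixed, so we need a bound for $q_b(N_C)$ with constants independent of the rank. We adapt Langer's argument (\cite[Theorem 3.1]{L1}).

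\begin{proposition}\label{restrict}
If $n=3$ and $N$ is torsion-free, then $q_b(N_C)\le4q_b(N)-6d_b(N)$.
\end{proposition}

\begin{proof}
Recall that $q_b$ increases when the Harder--Narasimhan polygon rises with its end points fixed. We first show that, on an lci surface $\Sigma$ with general hyperplane section $C$,
\begin{equation}\label{langer}
q_b(N_C)\le2q_b(N)-2d_b(N).
\end{equation}
The polygon of an extension lies below that of the direct sum, and \eqref{langer} is independent of $b$. So we may assume that $N$ is semistable, of slope $\mu$, and that $b=0$.

Let $\sigma\colon\Sigma'\to\Sigma$ be the blowing-up of the base points of a general pencil of hyperplane sections. Near these points $\Sigma$ is smooth and $N$ is locally free. Let $\Phi$ be the class of a fibre of $\Sigma'\to\PP^1$. Then $H^2=H\Phi$ and $\Phi^2=0$. Refine the Harder--Narasimhan filtration of $\sigma^*N$ on the generic fibre so that its factors are stable, and extend it to a filtration on $\Sigma'$ with torsion-free factors $G_i$ of rank $r_i$. Put
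\[
\mu_i=\frac{\Phi\ch_1(G_i)}{r_iH^2},\qquad
\bar\mu_i=\frac{H\ch_1(G_i)}{r_iH^2},\qquad
B_i=\mu_iH+(\bar\mu_i-\mu_i)\Phi .
\]
The $\mu_i$ are non-increasing, and $\sum r_i\mu_i^2=q_0(N_C)$. The class $\ch_1(G_i)-r_iB_i$ is orthogonal to $H$ and $\Phi$, and $G_i$ is stable for the ample class $\Phi+\varepsilon H$ if $\varepsilon>0$ is small and rational.

Pull back by a general translate of a coordinatewise power map of $\PP\times\PP^1\supset\Sigma'$. We get a finite flat cover by an lci surface on which $B_i$ is the class of a line bundle. Semistability is preserved (\cite[Lemma 3.2.2]{HL}). Lemma \ref{bog}, applied to the pull-back of $G_i$ twisted by $-B_i$, gives $2\ch_2(G_i)\le r_iB_i^2$. Summing over $i$, we have
\[
2d_0(N)\le\sum r_i(2\mu_i\bar\mu_i-\mu_i^2).
\]
Since $N$ is semistable, the partial sums of $\sum r_i(\bar\mu_i-\mu)$ are $\le0$, and the total sum is $0$. By Abel summation, $\sum r_i\mu_i\bar\mu_i\le\mu\sum r_i\mu_i=q_0(N)$. This proves \eqref{langer}.

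Now let $n=3$. By Flenner's theorem, a general $\Sigma\in|kH|$ with $k\gg0$ satisfies $q_b(N_\Sigma)=q_b(N)$. Also $d_b(N_\Sigma)=d_b(N_S)=d_b(N)$. The polygon of $N_S$ lies below that of $N_{S\cap\Sigma}$. So \eqref{langer} on $\Sigma$ gives $q_b(N_S)\le2q_b(N)-2d_b(N)$. Applying \eqref{langer} on $S$ finishes the proof.
\end{proof}

\subsection{Balanced objects}
From now on $n=3$. The next three lemmas are standard for smooth $X$ (\cite{BMT}, \cite{BMS}). We prove them here because $X$ is singular. Fix $(\alpha,\beta)$ and write $z=z_{\alpha,\beta}$. By Lemma \ref{bog}, a torsion-free sheaf $P$ with slopes in $[\beta-s,\beta+s]$ satisfies
\begin{equation}\label{zneg}
z(P)\le\tfrac12(s^2-\alpha^2)\,r(P).
\end{equation}

\begin{lemma}\label{heart}
Let $|\beta'-\beta|<\alpha$.
\begin{enumerate}
\item If $E\in\Coh^{\beta'}$ and $c_{\beta'}(E)=0$, then $z(E)\ge0$. Equality holds only if $E$ is a sheaf of finite length.
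\item A non-zero complex $E$ is balanced at $(\alpha,\beta)$ if and only if $\Hom(\cO_x,E)=0$ for all closed points $x$ and
\[
(*_{\beta'})\qquad E\in\Coh^{\beta'},\quad z(E)=0,\quad z\le0\text{ on all subobjects of $E$ in }\Coh^{\beta'}.
\]
\item If $E$ is balanced at $(\alpha,\beta)$, then $\cH^{-1}(E)$ has slopes $\le\beta-\alpha$ and $\cH^0(E)$ has slopes $\ge\beta+\alpha$. In particular $c_\beta(E)\ge\alpha|r(E)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the sheaf $\cH^0(E)$ has dimension $\le1$ and all slopes of $\cH^{-1}(E)$ equal $\beta'$. So (1) follows from \eqref{zneg}. In view of (1), assertion (2) for $\beta'=\beta$ restates the definition.

Assume $(*_{\beta'})$. The last Harder--Narasimhan factor of $\cH^0(E)$ is a quotient of $E$, and the first one of $\cH^{-1}(E)$, shifted, is a subobject. So $z\ge0$ on both sheaves, and \eqref{zneg} gives the bounds for the slopes in (3). They imply $c_{\beta\pm\alpha}(E)\ge0$, and $E\in\Coh^{\beta''}$ whenever $|\beta''-\beta|<\alpha$.

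It remains to prove $(*_{\beta''})$. Let $0\to I\to E\to Q\to0$ be exact in $\Coh^{\beta''}$. Suppose $\beta''<\beta'$. Then $Q\in\Coh^{\beta'}$. Let $P$ be the part of $\cH^0(I)$ with slopes $\le\beta'$, and form the triangle $I^+\to I\to P$. The cohomology sequence for $\Coh^{\beta'}$ shows that $I^+$ is a subobject of $E$ in that category. Hence $z(I)=z(I^+)+z(P)\le0$. Suppose $\beta''>\beta'$. Then $I\in\Coh^{\beta'}$. Let $P$ be the part of $\cH^{-1}(Q)$ with slopes $>\beta'$, and form $P[1]\to Q\to Q^-$. Then $Q^-$ is a quotient of $E$ in $\Coh^{\beta'}$, and $z(Q)=z(Q^-)-z(P)\ge0$.
\end{proof}

\begin{lemma}\label{vanish}
If $E$ is balanced at $(\alpha,\beta)$, then $H^0(E(-i))=0$ for all integers $i>\beta+\alpha$.
\end{lemma}

\begin{proof}
Let $K$ and $I\ne0$ be the kernel and the image in $\Coh^\beta$ of a non-zero map $\cO(i)\to E$. We have $z(I)\le0<c_\beta(I)$. Since $z(\cO(i))>0$, we have $K\ne0$. The object $K$ is a torsion-free sheaf with slopes in $(\beta,i]$. So $r(I)\le0$, and hence $d_\beta(I)\le0$. On the other hand, Lemma \ref{bog} gives $2d_\beta(K)\le(i-\beta)c_\beta(K)$, while equality holds for $\cO(i)$. Thus $2d_\beta(I)\ge(i-\beta)c_\beta(I)>0$, which is absurd.
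\end{proof}

Put $\DD P=R\mathcal Hom(P,\cO_X)[1]$. As $X$ is Gorenstein, $\DD$ is an involution of $D^b(X)$. For a sheaf $P$, the support of $\cExt^i(P,\cO_X)$ has codimension $\ge i$. It has codimension $\ge i+1$ if $i>0$ and $P$ is torsion-free.

\begin{lemma}\label{dual}
If $E$ is balanced at $(\alpha,\beta)$, there is a triangle $\tilde E\to\DD E\to Z[-1]$ in which $Z$ is a sheaf of finite length and $\tilde E$ is balanced at $(\alpha,-\beta)$. Moreover $r(\tilde E)=-r(E)$ and $c_{-\beta}(\tilde E)=c_\beta(E)$.
\end{lemma}

\begin{proof}
There are no non-zero maps from sheaves of dimension $\le1$ to $E[j]$ for $j\le0$. So the local cohomology $H^j_x(E_x)$ vanishes for $j\le0$ at each point $x$ of codimension $\ge2$. By local duality, $\cH^i(\DD E)=0$ for $i\ge2$, and $Z=\cH^1(\DD E)$ has finite length. Let $\tilde E=\tau_{\le0}\DD E$. Then $\cH^{-1}(\tilde E)=\cH^0(E)^*$, and $\cH^0(\tilde E)$ modulo torsion agrees with $\cH^{-1}(E)^*$ in codimension one. So $\tilde E\in\Coh^{-\beta}$ by Lemma \ref{heart}(3). The numerical assertions and $z_{\alpha,-\beta}(\tilde E)=0$ are clear. Also
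\[
\Hom(\cO_x,\tilde E)\subset\Hom(\cO_x,\DD E)=\Hom(E,\cO_x[-2])=0 .
\]

For $Q\in\Coh^{-\beta}$, let $\DD^iQ$ be the cohomology objects of $\DD Q$ with respect to $\Coh^\beta$. We claim that $\DD^iQ=0$ for $i\ne0,1,2$, that $c_\beta(\DD^1Q)=0$, and that $\DD^2Q$ has finite length. This is immediate from the codimension bounds above when $Q$ is a torsion sheaf, a semistable sheaf, or the shift of a semistable sheaf. It is stable under extensions by Lemma \ref{heart}(1). Consequently $-z_{\alpha,-\beta}(Q)=z(\DD Q)\le z(\DD^0Q)$.

If $Q$ is a quotient of $\tilde E$, then $\DD^0Q$ is a subobject of $\DD\tilde E$, which is an extension of a sheaf of finite length by $E$. So $z(\DD^0Q)\le0$ and $z_{\alpha,-\beta}(Q)\ge0$. We conclude by Lemma \ref{heart}(2).
\end{proof}

\section{Proof of the Theorem}

We keep the notation of Section 1. Let $E$ be balanced at $(\alpha,\beta)$. We have to show
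\begin{equation}\label{goal}
e_\beta(E)\le\Bigl(\frac{\alpha^2}6+\gamma\Bigr)c_\beta(E).
\end{equation}
The letter $\kappa$ denotes positive constants which depend only on $m$ and may change from line to line.

We begin with the case $\alpha\le1$. As in \cite{BMS} and \cite{BMSZ}, we bound a limit of Euler characteristics. After a twist we may assume $|\beta|\le1$. Fix a test pair $(V,\xi)$, and put
\[
\ell(P)=\hat h^0(P)-\hat h^{-1}(P).
\]
For a triangle $P'\to P\to P''$ of complexes with no cohomology sheaves in degrees $<-1$, the long exact sequence gives $\ell(P)\le\ell(P')+\ell(P'')$.

\begin{lemma}\label{main}
Let $E$ be balanced at $(\alpha,\beta)$ with $\alpha\le1$ and $|\beta|\le1$. Put $t=\xi+\beta$. Then
\[
\ell(E)\le\tfrac16r(E)\,\EE t_+^3+\kappa\,c_\beta(E)+o(1).
\]
\end{lemma}

\begin{proof}
Put $c=c_\beta(E)$ and $\lambda=m+3$. Steps 1 and 2 take place over $\mathbb C$.

\emph{Step 1: the parts whose rank is not bounded by $c$.}
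Let $A$ be the part of $\cH^{-1}(E)$ with slopes $>\beta-\lambda$. Let $G$ be the part of $\cH^0(E)$ with slopes $\le\beta+1$. In $\Coh^\beta$ we have exact sequences
\[
0\to E_1\to E\to G\to0,\qquad 0\to A[1]\to E_1\to M\to0 .
\]
The numbers $c_\beta(G)$, $-c_\beta(A)$ and $c_\beta(M)$ lie in $[0,c]$. Semistability gives $z(G)\ge0$ and $z(A)\ge0$. Hence
\begin{equation}\label{AG}
d_\beta(G)\ge0,\qquad d_\beta(A)\ge0,\qquad q_\beta(G)\le c,\qquad q_\beta(A)\le\lambda c .
\end{equation}
By the choice of $A$ and $G$, both cohomology sheaves of $M$ have rank $\le c$, and $M$ also lies in $\Coh^{\beta-\lambda}$.

\emph{Step 2: the subobject generated by sections.}
Let $\Lambda=H^0(M(m))\otimes\cO(-m)$. Factor the evaluation map $\Lambda\to M$ in the category $\Coh^{\beta-\lambda}$:
\[
0\to N\to\Lambda\to I\to0,\qquad 0\to I\to M\to Q\to0 .
\]
Then $N$ is a sheaf, and it is an extension of a subsheaf of $\Lambda$ by $\cH^{-1}(I)$. So it is torsion-free with slopes in $(\beta-\lambda,-m]\subset[-m-4,-m]$. We have no bound for its rank, but we claim that
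\begin{equation}\label{N}
q_{-m}(N)\le\kappa c,\qquad d_{-m}(N)\ge-\kappa c .
\end{equation}

The sheaf $\cH^0(I)$ is a quotient of $\Lambda$, so it has slopes $\ge-m\ge\beta-\lambda+2$. Hence
\[
0\le2\,r(\cH^0(I))\le c_{\beta-\lambda}(I)\le c_{\beta-\lambda}(M)\le(1+\lambda)c .
\]
Also $\cH^{-1}(I)\subset\cH^{-1}(M)$ has rank $\le c$. Therefore $|r(I)|\le\kappa c$ and $|c_\beta(I)|\le\kappa c$.

Let $P$ be the part of $\cH^0(I)$ with slopes $\le\beta$, and form the triangle $I^+\to I\to P$. Since $\cH^0(Q)$ is a quotient of $\cH^0(M)$, we have $Q\in\Coh^\beta$. So $I^+$ is a subobject of $M$ in $\Coh^\beta$. Its preimage in $E_1$ has $z\le0$, which gives
\[
d_\beta(I^+)-d_\beta(A)\le\frac{\alpha^2}2\bigl(r(I^+)-r(A)\bigr)\le\tfrac12r(\cH^0(I)).
\]
By Lemma \ref{bog}, $2d_\beta(A)\le\lambda c$ and $2d_\beta(P)\le\lambda^2r(\cH^0(I))$. Hence $d_\beta(I)\le\kappa c$. Changing the twist from $\beta$ to $-m$, we get $c_{-m}(I)\le\kappa c$ and $d_{-m}(I)\le\kappa c$. Now $c_{-m}$ and $d_{-m}$ vanish on $\Lambda$. So $d_{-m}(N)=-d_{-m}(I)$ and $q_{-m}(N)\le-4c_{-m}(N)=4c_{-m}(I)$. This proves \eqref{N}.

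\emph{Step 3: the quotient $Q$ does not contribute.}
Define $J$ by the triangle $J\to E_1\to Q$, so that there is a triangle $A[1]\to J\to I$. The slopes of $\cH^{-1}(Q)$ are $\le-m-2$, so $H^{-1}(Q(j))=0$ for $j\le m+1$. The map $H^0(E_1(m))\to H^0(Q(m))$ is zero, because every map $\cO(-m)\to M$ factors through $I$. We now reduce modulo $p$. By Proposition \ref{test}(2), we have $H^{-1}(Q\otimes V)=0$, and the map $H^0(E_1\otimes V)\to H^0(Q\otimes V)$ is zero. Hence $\ell(E_1)=\ell(J)$, and
\[
\ell(E)\le\ell(J)+\ell(G).
\]

Next, $H^0(J(-3))\subset H^0(E(-3))=0$ by Lemma \ref{vanish}. By the bounds on slopes, we also have $H^{-1}(J(-2))\subset H^{-1}(E(-2))=0$ and $H^0(G(-3))=0$. So Proposition \ref{test}(2) gives
\[
\ell(J(-\lambda))=\ell(G(-\lambda))=0 .
\]

\emph{Step 4: restriction to a surface.}
Choose $S$ and $C$ general for $A$, $G$ and $N$. The cone of the map $J(-1)\to J$ given by $S$ is an iterated extension of $A_S[1]$, $\Lambda_S$ and $N_S[1]$. By Step 3 and subadditivity,
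\[
\ell(E)\le\sum_{i=0}^{\lambda-1}\Bigl(\hat h^0(G_S(-i))+(\hat h^1-\hat h^0)(A_S(-i))
+\hat h^0(\Lambda_S(-i))+(\hat h^1-\hat h^0)(N_S(-i))\Bigr).
\]
We apply Propositions \ref{surface} and \ref{restrict} to each term. For $\Lambda$ and $N$ we take $b=-m$. Then $\theta\le0$, so $\Theta=0$, and by \eqref{N} these terms are at most $\kappa c+o(1)$. For $G$ and $A$ we take $b=\beta$. By \eqref{AG}, the sum of these two terms is at most
\[
\tfrac12\bigl(r(G)-r(A)\bigr)\,\EE(t-i-U)_+^2+\kappa c+o(1).
\]
Since $t<\lambda$, we have $\sum_{i=0}^{\lambda-1}\frac12\EE(t-i-U)_+^2=\frac16\EE t_+^3$. Finally $r(G)-r(A)=r(E)-r(M)$ and $|r(M)|\le c$. The lemma follows.
\end{proof}

Write $r,c,d,e$ for $r(E),c_\beta(E),d_\beta(E),e_\beta(E)$. By Serre duality, $H^i(E\otimes V)$ is dual to $H^{2-i}(\DD E\otimes V^*\otimes\omega)$. For $i=2,3$ we may replace $\DD E$ here by the object $\tilde E$ of Lemma \ref{dual}. So Lemma \ref{main}, applied to $\tilde E$ and the other test pair, gives
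\[
\hat h^2(E)-\hat h^3(E)\le-\tfrac16r\,\EE t_-^3+\kappa c+o(1).
\]
Add this to the inequality of Lemma \ref{main} for $E$, and use $\hat h^1(E)\ge0$. By Proposition \ref{test}(1) we get, as $p\to\infty$,
\[
e+d\,\EE t+\tfrac12c\,\EE t^2+\tfrac16r\,\EE t^3\le\tfrac16r\,\EE t^3+\kappa c .
\]
The terms with the rank cancel. By Lemma \ref{heart}(3), $|d|=\alpha^2|r|/2\le c/2$. Hence $e\le\gamma c$ with a constant $\gamma\ge0$ depending only on $m$. This proves \eqref{goal} for $\alpha\le1$.

\medskip
We turn to the case $\alpha>1$, with the same $\gamma$. We follow the wall-crossing reduction of \cite[\S5]{BMS}. By Lemma \ref{heart}(3), $\Delta(E)=c_\beta(E)^2-\alpha^2r(E)^2\ge0$. We use induction on the integer $h^2\Delta(E)$.

Write $r=r(E)$ and $\Delta=\Delta(E)$. For $1\le\rho\le\alpha$ there is a unique $\beta(\rho)$ such that
\[
z_{\rho,\beta(\rho)}(E)=0,\qquad c(\rho):=c_{\beta(\rho)}(E)=\sqrt{\Delta+\rho^2r^2}>0 .
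\]
We have $\beta(\alpha)=\beta$ and $d\beta/d\rho=-\rho r/c(\rho)\in[-1,1]$. Put $z_\rho=z_{\rho,\beta(\rho)}$ and
\[
f_\rho=e_{\beta(\rho)}-\Bigl(\frac{\rho^2}6+\gamma\Bigr)c_{\beta(\rho)} .
\]
Using $de_\beta/d\beta=-d_\beta$ and $dc_\beta/d\beta=-r$, we find
\[
\frac{d}{d\rho}f_\rho(E)=-\frac{\rho}{c(\rho)}\Bigl(\frac\Delta3+\gamma r^2\Bigr)\le0 .
\]
So it is enough to find one $\rho\in[1,\alpha]$ with $f_\rho(E)\le0$.

Let $\beta_1=\beta(1)$. Then $|\beta_1-\beta(\rho)|<\rho$ for all $\rho$. By Lemma \ref{heart}(2), we can therefore work in the single category $\Coh^{\beta_1}$. The $z_\rho$ are distinct and lie on the affine line of linear forms $d_0+xc_0+yr$ which vanish on $E$. So each $z_\rho$ is a convex combination of $z_1$ and $z_\alpha$.

We claim that the subobjects $I\subset E$ with $z_1(I)>0$ have only finitely many classes $(r,c_0,d_0)$. Let $P$ be the part of $\cH^0(I)$ with slopes $\le\beta_1+1/2$, and let $I^+=\ker(I\to P)$. Then
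\[
0\le c_{\beta_1}(I^+)\le c_{\beta_1}(I)\le c(1),\qquad
r(\cH^0(I^+))\le2c(1),\qquad \cH^{-1}(I^+)\subset\cH^{-1}(E).
\]
The form $z_1-z_\alpha$ depends only on $r$ and $c_0$, and $z_\alpha(I^+)\le0$. Hence $z_1(I^+)$ is bounded above. By \eqref{zneg}, $z_1(P)\le-\frac38r(P)$, so $r(P)$ is bounded. Thus $r(I)$ and $c_0(I)$ are bounded, and then $z_\alpha(I)\le0<z_1(I)$ bounds $d_0(I)$. The classes lie in a lattice, so the claim holds.

Let $\rho$ be the least number in $[1,\alpha]$ such that $z_\rho\le0$ on these finitely many classes. Then $z_\rho\le0$ on all subobjects, so $E$ is balanced at $(\rho,\beta(\rho))$. If $\rho=1$, the first case gives $f_1(E)\le0$.

Assume $\rho>1$. Then there is an exact sequence $0\to I\to E\to Q\to0$ with $z_\rho(I)=0<z_1(I)$. Let $Z$ be a subobject of $Q$ which is a sheaf of finite length. Since $\cH^3(\DD(Q/Z))=0$, the sheaf $\cExt^3(Z,\cO_X)$ is a quotient of $\cH^2(\DD Q)$, which has finite length. So there is a maximal such $Z$. After replacing $I$ by its preimage, we may assume that $\Hom(\cO_x,Q)=0$ for all $x$. By Lemma \ref{heart}(2), $I$ and $Q$ are then balanced at $(\rho,\beta(\rho))$.

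Put $y^\pm=c_{\beta(\rho)}\pm\rho r$, regarded as additive functions. On each of $I$, $Q$ and $E$ we have
\[
y^\pm\ge0,\qquad y^++y^->0,\qquad \Delta=y^+y^- .
\]
If $\Delta(E)=0$, then one of $y^\pm$ vanishes on both $E$ and $I$. Since $z_\rho$ also vanishes on both, their classes are proportional, contrary to $z_1(I)>0=z_1(E)$. So $\Delta(E)>0$, and then $\Delta(I)$ and $\Delta(Q)$ are smaller than $\Delta(E)$. By induction, $f_\rho(E)=f_\rho(I)+f_\rho(Q)\le0$. This proves the theorem. \qed

\begin{proof}[Proof of the Corollary]
Write $r,c,d,e,z$ for the invariants of $E$ at $(\alpha,\beta)$. The left side of the inequality equals
\[
4zd+\alpha^2c^2+6\gamma(c^2-zr)-6ce .
\]
If $c=0$, this is $z(4d-6\gamma r)$, and $r\le0\le d$ by Lemma \ref{bog}; so it is non-negative. Let $c>0$, and put $\nu=z/c$ and $\rho=\sqrt{\alpha^2+\nu^2}$. Then $z_{\alpha,\beta}-\nu c_\beta=z_{\rho,\beta+\nu}$ and $|\nu|<\rho$. By Lemma \ref{heart}, $E$ is balanced at $(\rho,\beta+\nu)$. There the theorem reads
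\[
e-\nu d+\tfrac12\nu^2c-\tfrac16\nu^3r\le\Bigl(\frac{\alpha^2+\nu^2}6+\gamma\Bigr)(c-\nu r).
\]
Multiplying by $6c$ and substituting $\nu c=z=d-\alpha^2r/2$, we obtain the assertion.
\end{proof}

\section*{Appendix}

We show that the lci hypothesis cannot simply be dropped. Let $A$ be the third power of the elliptic curve with an automorphism of order $3$, and let $\pi\colon A\to X=A/\mu_3$ be the quotient by the diagonal action. Then $\omega$ is trivial and $X$ has $27$ Gorenstein quotient singularities. The rational Chern classes of the smooth locus vanish, so Riemann--Roch leads to the definition $\ch=\tau_X$. Lemma \ref{bog} holds by the classical Bogomolov inequality, because a general surface section is smooth.

The group acts on $H^i(\cO_A)=\bigwedge^iH^1(\cO_A)$ by the $i$-th power of a non-trivial character. Hence $\chi(\cO_X)=0$, and one of the rank one summands $L$ of $\pi_*\cO_A$ has $\chi(L)=3$. By the holomorphic Lefschetz formula, for any ample Cartier divisor $H$,
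\[
\chi(\cO_X(k))=\frac{hk^3}6,\qquad \chi(L(k))=\frac{hk^3}6+3 .
\]
So $(r,c_0,d_0,e_0)(L)=(1,0,0,3/h)$. A subobject of $L$ in $\Coh^{-\alpha}$ is a torsion-free sheaf with slopes in $(-\alpha,0]$. By \eqref{zneg}, $L$ is balanced at $(\alpha,-\alpha)$ for every $\alpha>0$. For any $1$-cycle $\Gamma$, the inequality of the theorem for $L$ becomes $3\le\alpha\,\Gamma\cdot H$. It fails when $\alpha$ is small.

\end{document}
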